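\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nb}{\mathbf{b}}
\newcommand{\ngg}{\mathbf{g}}
\newcommand{\nn}{\mathbf{n}}
\begin{document}
\title{Logarithmic Singular Vectors and Staggered Modules Through Nilpotent Weights and Central Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We give nilpotent parts to both the conformal weight and the central charge of a Virasoro Verma module, and determine its singular vectors at every level and for Jordan cells of every rank. At fixed central charge they never form a cell of rank higher than two. The same calculation decides the existence of rank two staggered modules in the cases left open by Kyt\"ol\"a and Ridout. This proves their conjectured dimension formula, completes the classification of these modules, and gives the allowed logarithmic couplings in closed form.
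\vspace{5mm}\\
{\it PACS}: 11.25.Hf \\
{\it Keywords}: Logarithmic conformal field theory, Virasoro algebra
\end{abstract}

\section{Introduction}
Singular vectors have been a basic tool of two dimensional conformal field theory since Belavin, Polyakov and Zamolodchikov \cite{BPZ} turned them into differential equations for correlators. Such equations can have logarithmic solutions \cite{RS}, and Gurarie \cite{Gur} traced the logarithms to Jordan cells of $L_0$. A logarithmic conformal field theory (LCFT) thus contains pairs of states with
\begin{equation}
L_0\phi=\Delta\phi ,\qquad L_0\psi=\Delta\psi+\phi ,
\label{cell}
\end{equation}
and one needs to know when a singular vector built on $\phi$ extends to the whole cell.

Flohr \cite{Flohr} introduced a nilpotent variable to study null vectors of Jordan cells. Moghimi-Araghi, Rouhani and Saadat \cite{MRS} put this variable into the conformal weight, so that a cell of $n$ primary states becomes one highest weight state:
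\begin{equation}
L_0|\Delta+\theta\rangle=(\Delta+\theta)|\Delta+\theta\rangle ,\qquad \theta^n=0 .
\end{equation}
For $n=2$ they solved the singular vector equations at levels two and three, and found solutions only at $c=1$ and $c=25$. They related these to multiple zeros of the Kac determinant, and noticed that some of Flohr's vectors did not appear. For rank two and for singular vectors which do not factorize, the general criterion is due to Rohsiepe \cite{Roh} and to Kyt\"ol\"a and Ridout \cite[Proposition 7.5]{KR}. The related self-extensions of irreducible modules are treated in \cite{GK}.

In most applications $\psi$ is not primary, and the pair (\ref{cell}) belongs to a staggered module \cite{GaK,Roh,EF}. This is an extension
\begin{equation}
0\longrightarrow H^L\longrightarrow S\longrightarrow H^R\longrightarrow 0
\label{stag}
\end{equation}
of two highest weight modules, on which the central charge is a number and $L_0$ is not diagonalizable. The most complete theory is that of \cite{KR}. When $H^R$ is a Verma module, $S$ depends on $\nb\leq2$ couplings. When $H^R$ has $\nn\leq 2$ vanishing singular vectors as its relations, each has to extend to a singular vector built on $\psi$, and this imposes $\ngg\leq2$ equations for each of them. The cases $\ngg\nn>0$, called critical in \cite{KR}, were not settled there. On the basis of examples it was conjectured that, apart from exceptions with equal left and right weights, the staggered modules form a space of dimension $\nb-\ngg\nn$, and do not exist when this number is negative. Couplings of particular families have been obtained from singular vectors \cite{MR}, from a limit formula proposed by Vasseur, Jacobsen and Saleur \cite{VJS}, and from free fields \cite{Cromer}, and some extension groups are computed in \cite{Nak}. We know of no proof of the conjecture.

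In this paper we solve both problems by letting the central charge have a nilpotent part as well, $c\to c+\kappa$. We first find all singular vectors, for arbitrary nilpotent $\theta$ and $\kappa$. We then prove the conjecture of \cite{KR}, determine the exceptions, and solve the equations for the couplings. The variable $\kappa$ is useful even when the question is posed at fixed $c$. A singular vector is a product of elementary factors, and each factor stays singular along its own curve in the $(\theta,\kappa)$ plane. Comparing these curves determines the obstruction for the product, and no explicit singular vector is needed. Deforming the highest weight is an old idea, which was used for couplings in \cite{GL,VJS}. Our matching conditions along the curves are similar to those which describe the deformed category $\mathcal O$ of a Kac--Moody algebra \cite{Fie}.

Section two collects the facts that we quote about Verma modules. In section three we define the obstruction to extending a singular vector, and in section four we use the Kac determinant to find the space in which it lies. In section five we compute it and classify the singular vectors. Section six gives the classification of staggered modules and section seven their couplings. An arithmetic step is done in appendix A, and two cases are checked directly in appendix B.

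\section{Verma modules and Kac curves}
For positive integers $r,s$ we write
\begin{equation}
c=13-6(t+t^{-1}),\qquad \Delta_{r,s}=\frac{(rt-s)^2-(t-1)^2}{4t}.
\end{equation}
Let $M_0$ be the Verma module with complex weight $\Delta$ and central charge $c$. We denote its singular vectors by $v_x$, where $v_0$ is the highest weight vector. The vector $v_x$ has weight $\Delta_x$ and generates a Verma module $M_x$, with irreducible quotient $V_x$. We use the following results of Kac and of Feigin and Fuchs \cite{FF,Ast,IK}, which are summarized in section 2 of \cite{KR}.

(a) Up to a nonzero constant the Kac determinant at level $N$ is
\begin{equation}
\prod_{rs\leq N}(\Delta-\Delta_{r,s})^{P(N-rs)},
\label{kac}
\end{equation}
where $P$ counts partitions. If $\Delta=\Delta_{r,s}$ there is a singular vector at level $rs$.

(b) Each level $N$ has at most one singular vector up to scale, and we can normalize its coefficient of $L_{-1}^N$ to one. Every submodule is generated by singular vectors. The composition factors of $M_0$ are the $V_x$, each occurring once.

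(c) Each $v_x$ has a depth $d(x)$, with $d(0)=0$, such that $M_y$ is a proper submodule of $M_x$ exactly when $d(x)<d(y)$. For $t\notin\mathbb Q$ there is at most one singular vector besides $v_0$. For $t=q/p$ with $p>0$ and $q$ coprime, and $\Delta=\Delta_{r,s}$, there is one vector at each depth if $p\,|\,r$ or $q\,|\,s$. Otherwise there are two at each positive depth. For $t<0$ the sequence ends, and its last depth has only one vector. The one or two vectors of depth one lie at the lowest of the levels $rs$ for which $\Delta=\Delta_{r,s}$.

The depth is called rank in \cite{KR}; we keep that word for Jordan cells. If $d(x)<d(y)$ we write $x<y$ and $v_y=X_{xy}v_x$, where $X_{xy}$ is a polynomial in the negative modes. If $d(y)=d(x)+1$ we write $x\to y$. When there is a second vector at the depth of $x$ we call it $\bar x$.

We call $(r,s)$ a Kac label of the pair $x<y$ if $\Delta_x=\Delta_{r,s}$ and $\Delta_y-\Delta_x=rs$, and we let $k_{xy}$ be the number of such labels. By (c), applied to $M_x$, every arrow has a label. For $t\notin\mathbb Q$ it is unique. For $t=q/p$ and $M_0$ reducible, define integers $a_x$, up to sign, by
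\begin{equation}
\Delta_x=\frac{a_x^2-(p-q)^2}{4pq}.
\end{equation}
Their squares are all different. The Kac labels of $x<y$ correspond to the choices $a=\pm a_x$, $a'=\pm a_y$, modulo an overall sign, for which
\begin{equation}
r=\frac{a'+a}{2q},\qquad s=\frac{a'-a}{2p}
\label{rs}
\end{equation}
are integers. Following the arrows from $v_0$ we find three types.

{\it Bulk}: neither $p$ nor $q$ divides $a_0$. We fix all signs by the first of the congruences
\begin{equation}
a_x\equiv a_0 \pmod{2p},\qquad a_x\equiv(-1)^{d(x)}a_0 \pmod{2q},
\label{cong}
\end{equation}
and the second follows from (\ref{rs}). Thus $k_{xy}=1$ and $aa'=a_xa_y$ if $d(y)-d(x)$ is odd, while $k_{xy}=0$ if it is even. This is the type with two vectors at each depth.

{\it Edge}: exactly one of $p,q$ divides $a_0$. Using $t\to1/t$ we take it to be $q$. We fix the signs in the same way, and now every pair has $k_{xy}=1$ and $aa'=a_xa_y$.

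{\it Corner}: $pq$ divides $a_0$, and hence all $a_x$. Every choice of signs is allowed. So $k_{xy}=2$ with $aa'=\pm a_xa_y$ if $a_xa_y\neq0$, and $k_{xy}=1$ if $a_xa_y=0$.

In the bulk and on the edge we have $a_x\neq0$ and $t\neq\pm1$.

Now shift all weights by $\theta$ and the central charge by $\kappa$, and let $t'$ be the shifted value of $t$. Each label defines a Kac curve $\Delta_x+\theta=\Delta_{r,s}(t')$. For $k_{xy}>0$ we put
\begin{equation}
F_{xy}=\prod_{{\rm labels}\ (r,s)}\left(\Delta_x+\theta-\Delta_{r,s}(t')\right).
\end{equation}
For rational $t$ it is convenient to use $\eta=\theta-\kappa/24$ and $t'=t\,e^{4pq\epsilon}$. Since $\Delta_{r,s}=(r^2t+s^2/t-2rs)/4+(c-1)/24$, equation (\ref{rs}) gives
\begin{equation}
\Delta_x+\theta-\Delta_{r,s}(t')=\eta-aa'\epsilon-pq\,(a^2+a'^2)\,\epsilon^2+O(\epsilon^3).
\label{curve}
\end{equation}
The product $F_{xy}$ belongs to the ring $\C[[\theta,\kappa]]$. For $t\neq\pm1$ this holds because $t'$ is a power series in $\kappa$. For $t=\pm1$ the series in $\kappa$ are the even series in $\epsilon$, and $\epsilon\to-\epsilon$ only exchanges the labels $(r,s)$ and $(s,r)$.

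\section{Singular vectors with nilpotent weights}
Let $\theta$ and $\kappa$ be nilpotent elements of any commutative complex algebra $\A$. We look for the vectors annihilated by all $L_m$, $m\geq1$, in the Verma module with coefficients in $\A$, weight $\Delta_x+\theta$ and central charge $c+\kappa$. To treat all $\A$ together we first work over $\C[[\theta,\kappa]]$.

Consider at level $N$ the map $D:u\mapsto(L_1u,\ldots,L_Nu)$. If $M_x$ has no singular vector at this level, then $D$ is injective at $\theta=\kappa=0$. It therefore has a left inverse over the power series, and there is no singular vector over any $\A$.

So let $N=\Delta_y-\Delta_x$ with $x<y$. Let $W$ be the span of the ordered monomials of level $N$ other than $L_{-1}^N$. By (b), $D$ is injective on $W$ at $\theta=\kappa=0$. Choose a complement $W'$ of its image. The map $(u,u')\mapsto Du+u'$ from $W\oplus W'$ is then invertible over the power series too. Hence there is a unique $X_{xy}(\theta,\kappa)$, with coefficient one for $L_{-1}^N$, such that
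\begin{equation}
\Omega_{xy}=D\,X_{xy}(\theta,\kappa)v_x
\end{equation}
has values in $W'$. At the origin it is $X_{xy}$, and $\Omega_{xy}(0,0)=0$. Any vector of level $N$ has the form $\alpha X_{xy}(\theta,\kappa)v_x+u$ with $u$ in $W$, and $D$ maps it to $\alpha\Omega_{xy}+Du$. So over any $\C[[\theta,\kappa]]$-algebra the singular vectors are exactly
\begin{equation}
\alpha\,X_{xy}(\theta,\kappa)v_x\qquad{\rm with}\qquad \alpha\,\Omega_{xy}=0 .
\label{sing}
\end{equation}
It remains to find the ideal $I_{xy}$ generated by the components of $\Omega_{xy}$.

By (a) the maximal minors of $D$ vanish identically along a Kac curve of $x<y$. Applying (\ref{sing}) to the field of Laurent series on the curve, we see that $\Omega_{xy}$ vanishes on it. The curves of one pair are smooth and, by (\ref{curve}), distinct. Thus
\begin{equation}
\Omega_{xy}=F_{xy}E_{xy}\qquad (k_{xy}>0),
\label{div}
\end{equation}
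where $E_{xy}$ is a power series in $\theta,\kappa$. For $t=\pm1$ we use here that the quotient of two even series in $\epsilon$ is even. If $E_{xy}(0,0)\neq0$, then $I_{xy}=(F_{xy})$.

To compare different pairs we need to remove the choice of $W'$. For a subquotient $H$ of $M_0$, consider sequences $\omega_m\in H$, $m\geq1$, of weights $\Delta_y-m$, which obey
\begin{equation}
L_m\omega_l-L_l\omega_m=(m-l)\,\omega_{m+l}.
\label{coc}
\end{equation}
Let $\E_y(H)$ be the space of these sequences modulo those of the form $\omega_m=L_mu$. This is the first cohomology of the positive modes, at weight $\Delta_y$. For $K\subset H$ it has the usual exact sequence
\begin{equation}
{\rm Sing}_y(H/K)\longrightarrow\E_y(K)\longrightarrow\E_y(H)\longrightarrow\E_y(H/K),
\label{les}
\end{equation}
where ${\rm Sing}_y$ denotes the singular vectors of weight $\Delta_y$. We use the same symbol for a class and for its images under inclusions and quotient maps.

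The series $\Omega_{xy}$ obeys (\ref{coc}) in the deformed module, and hence so does $E_{xy}$. Their leading terms therefore define classes in $\E_y(M_x)$. Let $O_{xy}$ be the class of the linear part of $\Omega_{xy}$, and $e_{xy}$ the class of $E_{xy}(0,0)$. By the choice of $W'$, $e_{xy}$ vanishes only if $E_{xy}(0,0)$ does. For rational $t$, equation (\ref{curve}) gives
\begin{equation}
O_{xy}=(\eta-a_xa_y\epsilon)\,e_{xy}\quad(k_{xy}=1),\qquad O_{xy}=0\quad(k_{xy}=2).
\label{lin}
\end{equation}
We write $O_{xy}^{\theta}$ for the coefficient of $\theta$ at $\kappa=0$, which is the value at $\eta=1$, $\epsilon=0$. For any $t$ it equals $e_{xy}$ when $k_{xy}=1$.

\section{Kac determinant and elementary obstructions}
We first show that $e_{xy}\neq0$ for every arrow $x\to y$. The argument is of the kind used in \cite{Roh,KR}. Put $\kappa=0$, so that $F_{xy}=\theta^k$ with $k=k_{xy}$. If $e_{xy}=0$, then $\Omega_{xy}$ is divisible by $\theta^{k+1}$, and so are all scalar products of $X_{xy}(\theta,0)v_x$. There are two possibilities.

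(i) $v_y$ is the lowest proper singular vector of $M_x$. Using $X_{xy}(\theta,0)v_x$ as one of the basis vectors at level $N$, we find that $\theta^{k+1}$ divides the Kac determinant. But (\ref{kac}) has a zero of order exactly $k$.

(ii) We are in the bulk and $v_{\bar y}$ lies at a level $N'<N$. Then (\ref{kac}) has a zero of order $1+P(N-N')$. Since $v_y\notin M_{\bar y}$, we can also include in the basis the $P(N-N')$ descendants of $X_{x\bar y}v_x$. Each gives a row divisible by $\theta$, so the order is at least $2+P(N-N')$.

Both cases are contradictory, so $e_{xy}\neq0$.

Next we bound the size of $\E_w$. Let $J_z$ be the maximal proper submodule of $M_z$. The scalar product on $V_z$ makes $\E_w(V_z)$ dual to the first homology of the negative modes in $V_z$, at weight $\Delta_w$. As $M_z$ is free over the negative modes, this homology is $J_z/\sum_{m\geq1} L_{-m}J_z$, which is spanned by the $v_y$ with $z\to y$. So $\E_w(V_z)$ has dimension at most one, and vanishes unless $z\to w$. Only finitely many composition factors reach the weight $\Delta_w$, and (\ref{les}) gives for every subquotient $H$
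\begin{equation}
\dim\E_w(H)\leq\#\{z:\ z\to w,\ V_z\ \mbox{is a factor of}\ H\}.
\label{bound}
\end{equation}
In particular $\E_w(J_z)=0$ for $z\to w$, so $e_{zw}$ remains nonzero in $\E_w(V_z)$.

Now let $H$ be a quotient of $M_0$, and let $K\subset H$ be generated by the $v_z$ with $z\to w$. The module $H/K$ has no factor $V_w$, so by (\ref{les}) $\E_w(K)$ embeds in $\E_w(H)$. If $v_z\neq0$ in $H$, there is a projection $K\to V_z$ which kills $v_{\bar z}$. It maps $e_{zw}$ to a nonzero class and $e_{\bar zw}$ to zero. These classes are therefore independent, and with (\ref{bound}) we get
\begin{equation}
\E_w(H)=\bigoplus_{z\to w,\ v_z\neq0\ {\rm in}\ H}\C\,e_{zw}.
\label{basis}
\end{equation}
When $v_w\neq0$ in $H$, this is the count of couplings found in \cite{KR}. We shall need it also when $v_w=0$.

\section{Composite singular vectors}
Take a sequence $\omega$ in $H$ obeying (\ref{coc}), and a vector $\omega_0\in{\rm Sing}_y(H)$, possibly zero. The rules
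\begin{equation}
L_0\psi=\Delta_y\psi+\omega_0,\qquad L_m\psi=\omega_m
\label{data}
\end{equation}
make $H\oplus\C\psi$ a module over the non-negative modes. Induce it to the Virasoro algebra at central charge $c$, and divide by the kernel of the natural map from the induced module of $H$ onto $H$. The result is an extension with submodule $H$ and quotient $M_y$, in which (\ref{data}) holds.

For $y<w$, commuting $L_m$ through $X_{yw}$ gives
\begin{equation}
L_mX_{yw}=A_m+B_m(L_0-\Delta_y)+\sum_{l\geq1}C_{ml}L_l ,
\label{comm}
\end{equation}
with coefficients made of negative modes. Here $A_m=0$ because $v_w$ is singular. Acting on a highest weight vector of weight $\Delta_y+\theta$ shows that the sequence $B_mv_y$ represents $O^\theta_{yw}$. Define
\begin{equation}
(X_{yw}^*\omega)_m=\sum_{l\geq1}C_{ml}\,\omega_l .
\end{equation}
This is $L_mX_{yw}\psi$ in the extension with $\omega_0=0$, so it obeys (\ref{coc}). If $\omega_l=L_lu$, it is $L_mX_{yw}u$. Thus $X^*_{yw}$ maps $\E_y(H)$ to $\E_w(H)$, and it commutes with module maps.

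Let $x<y<w$, and restrict $\theta,\kappa$ to a curve through the origin with parameter $\zeta$. Suppose that $\Omega_{xy}$ and $\Omega_{yw}$ are divisible by $\zeta^j$. The operator $X_{yw}(\theta,\kappa)$ satisfies an identity (\ref{comm}) with $\Delta_y+\theta$ in place of $\Delta_y$, in which the $A_m$ are the components of $\Omega_{yw}$. Apply it to $X_{xy}(\theta,\kappa)v_x$. The middle term vanishes, and the last term contains $\Omega_{xy}$. So $X_{yw}(\theta,\kappa)X_{xy}(\theta,\kappa)v_x$ is singular modulo $\zeta^j$. It is normalized, and by (\ref{sing}) it agrees with $X_{xw}(\theta,\kappa)v_x$ modulo $\zeta^j$. Their difference changes the coefficient of $\zeta^j$ only by a sequence $L_mu$. Hence $\zeta^j$ divides $\Omega_{xw}$, and the classes of the coefficients of $\zeta^j$ obey the product rule
\begin{equation}
[\Omega_{xw}]_j=[\Omega_{yw}]_j+X^*_{yw}[\Omega_{xy}]_j .
\label{prod}
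\end{equation}
In particular
\begin{equation}
O_{xw}=O_{yw}+X_{yw}^*O_{xy},
\label{prod1}
\end{equation}
which also holds for $y=w$ if we put $O_{ww}=0$ and $X_{ww}=1$.

Consider first the bulk. Fix $w$ with $d(w)\geq2$, and let $z,\bar z$ be the two vectors with arrows to $w$. For $x\leq w$ let $f_x(\eta,\epsilon)$ be the coefficient of $e_{zw}$ in $O_{xw}$, in the basis (\ref{basis}) of $\E_w(M_0)$. Equations (\ref{lin}) and (\ref{prod1}) give
\begin{equation}
f_w=f_{\bar z}=0,\qquad f_z=\eta-a_za_w\epsilon,\qquad
f_x=f_y\ \ {\rm on}\ \ \eta=a_xa_y\epsilon\quad(k_{xy}=1).
\label{match}
\end{equation}
If $d(x)\leq d(w)-2$, the two arrows leaving $x$ prescribe the linear form $f_x$ on two different lines. So (\ref{match}) has at most one solution. The solution is
\begin{equation}
f_x=\frac{a_z}{a_z-a_{\bar z}}\left(1-\frac{a_i}{a_x}\right)(\eta-a_xa_j\epsilon),
\qquad \{i,j\}=\{w,\bar z\},
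\label{sol}
\end{equation}
where $i=i(x)$ is the one whose depth has the parity of $d(x)$. Indeed, the values for $x=w,z,\bar z$ are correct. If $x$ and $y$ have opposite parities, then on $\eta=a_xa_y\epsilon$ both $f_x$ and $f_y$ equal $a_z(a_x-a_i)(a_y-a_j)\epsilon/(a_z-a_{\bar z})$.

On the edge there is only one $z\to w$. For $x<z$ the pairs $x<z$ and $x<w$ prescribe $f_x$ on two different lines. The same check shows that (\ref{sol}) holds with $\bar z$, $i$ and $j$ all replaced by $w$.

In both types $f_0\neq0$, since $a_i\neq a_0$. If $k_{0w}=1$ it follows that $e_{0w}\neq0$, so $I_{0w}=(F_{0w})$. If $k_{0w}=0$, we are in the bulk and $d(w)$ is even. The two components of $O_{0w}$ are then nonzero multiples of $\eta-a_0a_{\bar z}\epsilon$ and $\eta-a_0a_z\epsilon$. These are independent, and they are linear parts of elements of $I_{0w}$. Hence $I_{0w}=(\theta,\kappa)$.

At a corner we need the second order. Take three different vectors $i,j,l$, in any order, and restrict to a Kac curve of the pair $i,j$. Choose the signs so that $aa'=a_ia_j$ on it. By (\ref{curve}) the leading terms of the other two products are
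\begin{equation}
\begin{array}{c|cc}
 & F_{il} & F_{jl}\\ \hline
a_ia_ja_l\neq0 & a_i^2(a_j^2-a_l^2)\,\epsilon^2 & a_j^2(a_i^2-a_l^2)\,\epsilon^2\\
a_l=0 & a_ia_j\,\epsilon & a_ia_j\,\epsilon\\
a_i=0 & pq\,(a_j^2-a_l^2)\,\epsilon^2 & -a_j^2a_l^2\,\epsilon^2
\end{array}
\label{table}
\end{equation}
and the case $a_j=0$ is symmetric to the last. In each row the two entries are nonzero and have the same order. Let $x<y<w$. On a curve of $x<y$ we have $\Omega_{xy}=0$, and (\ref{prod}) shows that $e_{xw}$ is a nonzero multiple of $e_{yw}$. On a curve of $y<w$ it shows that $X^*_{yw}e_{xy}$ is a nonzero multiple of $e_{xw}$. Therefore, with $z\to w$,
\begin{equation}
e_{xw}\ \ {\rm and}\ \ X^*_{yw}e_{xy}\ \ \mbox{are nonzero multiples of}\ \ e_{zw}.
\label{corner}
\end{equation}
Again $I_{0w}=(F_{0w})$. When $a_w=0$ the last two rows of (\ref{table}) give the factors:
\begin{equation}
e_{xw}=e_{yw},\qquad X^*_{yw}e_{xy}=\frac{pq\,(a_x^2-a_y^2)}{a_x^2a_y^2}\,e_{xw}.
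\label{corner0}
\end{equation}

Depth one, which includes all $t\notin\mathbb Q$, was covered in section four. So we have found $I_{0w}$ in every case. To state the outcome let
\begin{equation}
F_N(\Delta,c)=\prod_{rs=N}(\Delta-\Delta_{r,s}).
\end{equation}
This is a polynomial in $\Delta$ and $c$. When $k_{0w}>0$, $F_N(\Delta+\theta,c+\kappa)$ differs from $F_{0w}$ by an invertible factor.

\medskip
{\it Let $\theta,\kappa\in\A$ be nilpotent and $N\geq1$. The Verma module of weight $\Delta+\theta$ and central charge $c+\kappa$ has singular vectors at level $N$ only if $M_0$ has one, say $v_w$. They are then the vectors $\alpha X_{0w}(\theta,\kappa)v_0$, where $\alpha\in\A$ obeys}

(i) {\it $\alpha\,F_N(\Delta+\theta,c+\kappa)=0$, if $F_N(\Delta,c)=0$;}

(ii) {\it $\alpha\theta=\alpha\kappa=0$, if $F_N(\Delta,c)\neq0$.}
\medskip

Now put $\kappa=0$ and $\A=\C[\theta]/(\theta^n)$, as in \cite{MRS}. The condition is $\alpha\theta^2=0$ if $k_{0w}=2$, and $\alpha\theta=0$ otherwise. Thus {\it for every $n$, the singular vectors of one level form a Jordan cell of rank at most two}. For $n\geq2$ the rank is two exactly when
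\begin{equation}
t=\frac qp,\qquad \Delta=\Delta_{pj_1,|q|j_2},\qquad N=p|q|\,j_1j_2,\qquad j_1\neq j_2,
\label{list}
\end{equation}
for positive integers $j_1,j_2$. A singular vector on the whole cell, $\alpha=1$, never exists for $n\geq3$. With $\kappa\neq0$ any rank is possible, and (i) gives all the solutions.

For $N=2$ and $3$, equation (\ref{list}) gives $(c,\Delta)=(1,\frac14)$, $(25,-\frac54)$, $(1,1)$ and $(25,-3)$, which are the solutions of \cite{MRS}. For $N=4$ it gives $(1,\frac94)$, $(25,-\frac{21}4)$, $(-2,\frac38)$ and $(28,-\frac{27}8)$. At depth one it agrees with \cite{Roh,KR}.

A multiple zero of the Kac determinant is not sufficient. The points $(28,-2)$ and $(-2,0)$, obtained from the determinant in \cite{MRS}, are of edge type and have no singular cell of rank two at any level $N\geq1$. The same is true of Flohr's example $(-7,-\frac14)$. The null vectors of \cite{Flohr} are defined by orthogonality, which is weaker than annihilation by the positive modes. This is why some of them are absent from the lists of \cite{MRS}.

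\section{Staggered modules}
Let $S$ be as in (\ref{stag}), with $H^L$ a quotient of $M_0$. Lift the highest weight vector of $H^R$ to a generalized eigenvector $\psi$ of $L_0$. It obeys equations of the form (\ref{data}), where $\omega_0$ is singular, and $\omega_0\neq0$ since $L_0$ is not diagonalizable. By (b) we can normalize $\omega_0=v_y$ for some $v_y$ which is nonzero in $H^L$. So $H^R=M_y/J$, where $J$ is generated by $\nn=0,1$ or $2$ vectors $v_w$ of the same depth.

The choice of $\psi$ changes $\omega_m$ by $L_mu$. By (\ref{basis}) the class of $\omega$ is
\begin{equation}
\omega=\sum_{x\to y}\gamma_x\,e_{xy},
\label{gamma}
\end{equation}
with $\nb=0,1$ or $2$ terms. An isomorphism between two staggered modules with the same $H^L$ and $H^R$ preserves $H^L$, because $H^L$ is generated by the eigenvector of lowest weight. It acts by scalars on $H^L$ and $H^R$, and $\omega_0=v_y$ makes these equal. So the $\gamma_x$ are invariants of $S$.

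Conversely, for any $\gamma_x$ section five gives an extension $\hat S$ with submodule $H^L$ and quotient $M_y$. It is the pullback of every $S$ which has these invariants. Such an $S$ is therefore the quotient of $\hat S$ by a lift of $J$. To lift $M_w$ we need a highest weight vector $\chi=X_{yw}\psi+u$ of weight $\Delta_w$, with $u\in H^L$. Since $(L_0-\Delta_w)\chi=v_w$, a first condition is
\begin{equation}
v_w=0\quad{\rm in}\ H^L .
\label{nec}
\end{equation}
By (\ref{comm}), the equations $L_m\chi=0$ can be solved for $u$ exactly when
\begin{equation}
O^\theta_{yw}+\sum_{x\to y}\gamma_x\,X^*_{yw}e_{xy}=0\quad{\rm in}\ \E_w(H^L).
\label{obs}
\end{equation}
Under (\ref{nec}) the modules $J$ and $H^L$ have no composition factor in common, so no submodule of $J$ has a nonzero map to $H^L$. The lifts are thus unique, and for $\nn=2$ the two lifts agree on the intersection. Hence the staggered modules correspond one to one to the solutions of (\ref{obs}), imposed for each generator of $J$.

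Let $\ngg$ be the number of $z\to w$ with $v_z\neq0$ in $H^L$. By (\ref{basis}) there are $\ngg\nn$ equations for $\nb$ unknowns. So far we have recovered the reduction of \cite{KR}. We now solve the equations, and may assume $\ngg\nn>0$.

For $y=0$ there are no unknowns, and we need $O^\theta_{0w}=0$ in $\E_w(H^L)$. This holds if $k_{0w}=2$. In all other cases each component of $O^\theta_{0w}$ is nonzero. For $d(w)=1$ this was shown in section four, and for larger depth it follows from (\ref{sol}) or (\ref{corner}). So no module exists in those cases.

From now on $y\neq0$. Then $d(w)\geq2$ and $t$ is rational.

At a corner $\nb=\ngg=\nn=1$, and by (\ref{corner}) there is exactly one solution. If $a_w\neq0$ then $O_{yw}=0$, because $|a_y|$ lies strictly between $|a_x|$ and $|a_w|$ and so is nonzero. If $a_w=0$ we use (\ref{corner0}). This gives
\begin{equation}
\gamma_x=0\quad(a_w\neq0),\qquad
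\gamma_x=\frac{a_x^2a_y^2}{pq\,(a_y^2-a_x^2)}\quad(a_w=0).
\label{gcorner}
\end{equation}

In the other two types, equations (\ref{lin}) and (\ref{prod1}) give $X^*_{yw}e_{xy}=O^\theta_{xw}-O^\theta_{yw}$. Put $\gamma_y=1-\sum_{x\to y}\gamma_x$. The left side of (\ref{obs}) is then $\sum_x\gamma_xO^\theta_{xw}$, where the sum now includes $x=y$. By (\ref{sol}) its component along $e_{zw}$ vanishes exactly when
\begin{equation}
\sum_x\gamma_x\,\frac{a_{i(x)}}{a_x}=1 .
\label{line}
\end{equation}

On the edge $\nb=\ngg=\nn=1$ and $i(x)=w$. There is exactly one solution:
\begin{equation}
\gamma_x=\frac{a_x(a_y-a_w)}{a_w(a_y-a_x)}.
\label{gedge}
\end{equation}

In the bulk, equation (\ref{line}) has a simple picture. To each singular vector attach a point on one of the two axes of $\C^2$:
\begin{equation}
\pi_x=(1/a_x,0)\quad(d(x)\ {\rm even}),\qquad \pi_x=(0,1/a_x)\quad(d(x)\ {\rm odd}).
\end{equation}
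These points are distinct and different from the origin. Represent $\hat S$ by the point $\mu=\sum_x\gamma_x\pi_x$, whose barycentric coordinates are the $\gamma_x$. For $\nb=2$ the three points in this sum are not collinear, and $\mu$ ranges over the plane. For $\nb=1$ we have $0\to y$, and $\mu$ ranges over the line $\pi_0\pi_y$. Equation (\ref{line}) says that
\begin{equation}
\mu\ \ \mbox{lies on the line through}\ \ \pi_w\ \ {\rm and}\ \ \pi_{\bar z}.
\end{equation}
We impose this for each generator $w$ and each $z\to w$ with $v_z\neq0$ in $H^L$. There are four cases.

(i) $\ngg=\nn=1$. The point $\mu$ lies on one line $\pi_w\pi_{\bar z}$, where $v_{\bar z}=0$ in $H^L$.

(ii) $\ngg=2$, $\nn=1$. The two lines meet at $\mu=\pi_w$.

(iii) $\ngg=1$, $\nn=2$. The two lines meet at $\mu=\pi_{\bar z}$, where $v_{\bar z}=0$ in $H^L$.

(iv) $\ngg=\nn=2$. We need $\mu=\pi_w=\pi_{\bar w}$, which is impossible.

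For $\nb=2$ this is the answer: a line, a point, a point and the empty set. The coordinates of the point $\mu=\pi_l$, where $l=w$ in (ii) and $l=\bar z$ in (iii), are
\begin{equation}
\gamma_x=\frac{a_x}{a_x-a_{\bar x}}\left(1-\frac{a_j}{a_l}\right),\qquad x\to y .
\label{gbulk2}
\end{equation}
Here $j$ is the member of $\{y,\bar x\}$ whose depth has the parity of $d(l)$.

For $\nb=1$ we must intersect with the line $\pi_0\pi_y$. It meets the axes only at $\pi_0$ and $\pi_y$, and $v_0,v_y$ are nonzero in $H^L$. So cases (ii), (iii) and (iv) have no solution. In case (i), let $i$ be the member of $\{w,\bar z\}$ of even depth and $j$ the other. We show in appendix A that $a_ia_y\neq a_0a_j$, so that the two lines are never parallel. There is then exactly one solution:
\begin{equation}
\gamma_0=\frac{a_0(a_y-a_j)}{a_ia_y-a_0a_j}.
\label{gbulk1}
\end{equation}

We have now covered all cases, for every complex central charge.

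\medskip
{\it Staggered modules with left module $H^L$ and right module $H^R$ can exist only if $H^R=M_y/J$, where $v_y$ is nonzero in $H^L$ and the generators of $J$ vanish in $H^L$. Under these conditions their isomorphism classes form an affine space of dimension}
\begin{equation}
\nb-\ngg\,\nn ,
\end{equation}
{\it and there are none if this number is negative. The only exception is $y=0$ and $\ngg=\nn=1$, with the generator of $J$ at a level $N$ as in (\ref{list}). In that case there is exactly one module.}
\medskip

This proves the conjecture of \cite{KR}. The statement concerns extensions of two highest weight modules; gluings of three or more are not classified by it.

\section{Logarithmic couplings}
It remains to convert the $\gamma_x$ to the couplings used in the literature. Choose $\psi$ so that $\omega=\sum_{x\to y}\gamma_xE_{xy}(0,0)$. All $\omega_m$ then lie in the submodule generated by the $v_x$ with $x\to y$. As in \cite{KR} one defines
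\begin{equation}
X_{xy}^\dagger\psi=\beta_xv_x\qquad{\rm modulo}\ M_{\bar x},
\end{equation}
where $L_m^\dagger=L_{-m}$. Write $X^\dagger_{xy}=\sum_mY_mL_m$. Then $\beta_x=\gamma_x\mathcal N_{xy}$, where $\sum_mY_mE_{xy}(0,0)_m=\mathcal N_{xy}v_x$. The same decomposition of $X_{xy}(\theta,\kappa)^\dagger$, together with (\ref{div}), shows that the norm of $X_{xy}(\theta,\kappa)v_x$ is $F_{xy}$ times a series with constant term $\mathcal N_{xy}$.

Differentiate this norm with respect to $\theta$ on a Kac curve $(r,s)$. The variation of $X_{xy}(\theta,\kappa)$ does not contribute, since the vector is null there. What remains is the derivative, with respect to the weight, of the norm of the normalized level $rs$ vector. It was found by Zamolodchikov \cite{Zam}, and proved by Yanagida \cite{Yan}, to be
\begin{equation}
R_{r,s}(t)=2\prod_{\substack{1-r\leq j\leq r,\ 1-s\leq l\leq s\\ (j,l)\neq(0,0),(r,s)}}\left(j\,t^{1/2}+l\,t^{-1/2}\right).
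\end{equation}
For an arrow with one label $(r,s)$, or with two labels $(r,s)$ and $(r',s')$, we get respectively
\begin{equation}
\beta_x=\gamma_x\,R_{r,s}(t),\qquad
\beta_x=\gamma_x\lim_{t'\to t}\frac{R_{r,s}(t')}{\Delta_{r,s}(t')-\Delta_{r',s'}(t')}.
\label{beta}
\end{equation}
Together with (\ref{gcorner}), (\ref{gedge}), (\ref{gbulk2}) and (\ref{gbulk1}), this gives the couplings whenever $H^L$ and $H^R$ fix them. When they leave a line of solutions in the plane, the line is (\ref{line}).

As an example take $c=0$, with $p=2$, $q=3$, and write $M(\Delta)$ for a Verma module. The first singular vectors of $M(0)$ are
\begin{equation}
\begin{array}{c|c|cc|cc|cc}
d(x)&0&1&1&2&2&3&3\\
\Delta_x&0&1&2&5&7&12&15\\
a_x&1&5&-7&-11&13&17&-19
\end{array}
\end{equation}
Let $H^L=M(0)/M(1)$. Equation (\ref{gbulk1}) gives $\gamma_0=-\frac16$ for $H^R=M(2)/M(5)$, and $\gamma_0=\frac18$ for $H^R=M(2)/M(7)$. Here $R_{1,2}=-\frac{20}9$. Normalizing the singular vector as the energy momentum tensor $L_{-2}v_0$ multiplies $\beta$ by $\frac94$. We recover the known values $\frac56$ and $-\frac58$ \cite{GL,MR}.

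For an example with two couplings let $H^L=M(0)/M(12)$ and $H^R=M(5)/M(12)$. Equation (\ref{gbulk2}) gives $\gamma=\frac{10}{17}$ and $\frac7{17}$ for the vectors of weights one and two. With $R_{1,4}=-\frac{1120}3$ and $R_{3,1}=240$ we find
\begin{equation}
\beta_-=-\frac{11200}{51},\qquad \beta_+=\frac{1680}{17}.
\end{equation}
If $H^L$ is replaced by $M(0)/M(7)$, equation (\ref{line}) leaves the line $189\beta_-+80\beta_+=-33600$. Examples of this kind were treated in \cite{KR} by constructing the singular vectors explicitly.

\section{Appendix A: The two lines are not parallel}
In this appendix we show that the denominator of (\ref{gbulk1}) does not vanish. We work in the bulk.

First we show that the label $(r,s)$ of an arrow cannot have both $r>p$ and $s>|q|$. Suppose that it does. For integer $l$ the pairs $\pm(r+lp,s+lq)$ give the same weight as $(r,s)$. So each positive value of
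\begin{equation}
N(l)=(r+lp)(s+lq)
\end{equation}
is the level of a singular vector. Different $l$ give different labels, because $qr\neq ps$, and hence different levels, because $k_{xy}\leq1$. Where the quadratic $N(l)$ is positive, it is an increasing function of the distance to the nearest root. Its roots $-r/p$ and $-s/q$ are not integers, and both are at distance greater than one from $l=0$. Next to each root, at distance less than one, there is an integer with $N(l)>0$. These two integers are different and give two levels below $N(0)=rs$. This contradicts (c).

Now suppose $a_ia_y=a_0a_j$, that is $(a_i,a_j)=\lambda(a_0,a_y)$ with $\lambda$ rational. We have $\lambda\neq\pm1$, since $v_i$ vanishes in $H^L$ and $v_0$ does not. Put
\begin{equation}
r=\frac{a_y+a_0}{2q},\quad s=\frac{a_y-a_0}{2p},\qquad
r'=\frac{a_j+a_i}{2q},\quad s'=\frac{a_j-a_i}{2p}.
\end{equation}
Up to signs these are the labels of the arrows $0\to y$ and $\bar z\to w$. By (\ref{cong}), $a_i\equiv a_0$ and $a_j\equiv a_y$ modulo $2pq$. Therefore
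\begin{equation}
r'\equiv r\not\equiv0\pmod p,\qquad s'\equiv s\not\equiv0\pmod q .
\label{mod}
\end{equation}
These conditions are symmetric in the two arrows, so we may assume $|\lambda|>1$. Write $\lambda=m'/m$ in lowest terms. Then $(r,s)=m(r_0,s_0)$ and $(r',s')=m'(r_0,s_0)$ with nonzero integers $r_0,s_0$. Let
\begin{equation}
p_0=\frac{p}{\gcd(p,r_0)},\qquad q_0=\frac{|q|}{\gcd(q,s_0)}.
\end{equation}
By (\ref{mod}) both numbers are at least two, and both divide $m'-m\neq0$. They are coprime, so
\begin{equation}
2|m'|>|m'-m|\geq p_0q_0\geq2\max(p_0,q_0).
\end{equation}
It follows that $|r'|>p_0|r_0|\geq p$ and $|s'|>q_0|s_0|\geq|q|$. We have just excluded this for an arrow. Hence $a_ia_y\neq a_0a_j$.

\section{Appendix B: Two explicit singular vectors}
Here we check the edge and corner formulas directly from the commutation relations.

For the edge take $c=-2$, $p=2$, $q=1$, with $H^L=M(0)/M(3)$ and $H^R=M(1)/M(3)$. Then $(a_0,a_y,a_w)=(1,-3,5)$. Equations (\ref{gedge}) and (\ref{beta}) give $\gamma_0=\frac25$ and $\beta=\frac45$. To check this, put $L_0\psi=\psi+L_{-1}v_0$ and $L_1\psi=\beta v_0$, and try
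\begin{equation}
\chi=(L_{-1}^2-2L_{-2})\psi+(u_1L_{-3}+u_2L_{-2}L_{-1})v_0 .
\end{equation}
From $L_1\chi=0$ we get $u_1=\beta/2$ and $u_2=-(4+\beta)/3$. From $L_2\chi=0$ we get $6\beta-2+5u_1+3u_2=0$. So $\beta=\frac45$.

For the corner take $c=25$, $p=1$, $q=-1$, with $H^L=M(-3)/M(1)$ and $H^R=M(0)/M(1)$. Then $(|a_0|,|a_y|,|a_w|)=(4,2,0)$, and (\ref{gcorner}) gives $\gamma_0=\frac{16}3$. We have $R_{3,1}=24(t^2-1)(4t^2-1)$ and $\Delta_{3,1}-\Delta_{1,3}=2(t^2-1)/t$. The limit in (\ref{beta}) is $-36$, so $\beta=-192$. To check this, put
\begin{equation}
L_0\psi=(L_{-1}^3+4L_{-2}L_{-1}+6L_{-3})v_0,\qquad L_1\psi=0,\qquad L_2\psi=\rho L_{-1}v_0 ,
\end{equation}
for which $\beta=12\rho$, and try
\begin{equation}
\chi=L_{-1}\psi+(u_1L_{-4}+u_2L_{-3}L_{-1}+u_3L_{-2}^2+u_4L_{-2}L_{-1}^2)v_0 .
\end{equation}
The conditions $L_1\chi=L_2\chi=0$ read
\begin{gather}
3u_4+2=0,\qquad 4u_2+6u_3-10u_4+8=0,\qquad 5u_1-6u_2+3u_3+12=0,\nonumber\\
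6u_1+9u_3-18u_4=0,\qquad \rho+5u_2+\tfrac{17}2u_4=0 .
\end{gather}
Their solution is $(u_1,u_2,u_3,u_4)=(6,\frac{13}3,-\frac{16}3,-\frac23)$ and $\rho=-16$. So $\beta=-192$.

\end{document}
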